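\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cl}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dg}{^{\circ}}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\title{Strictly convex drawings of planar graphs\\ on Jarn\'{\i}k's grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large a grid is needed to draw a 3-connected planar graph on $n$ vertices with all faces
strictly convex? One face can force an area of order $n^3$, and B\'ar\'any and Rote showed in 2006
that order $n^4$ is enough. We prove that the answer is $n^3$. A square grid of side $O(n^{3/2})$,
which is the size of Jarn\'{\i}k's $n$-gon, always suffices.
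\end{abstract}

\section{Introduction}

Is a planar graph on $n$ vertices harder to draw on the grid, with strictly convex faces, than a
single $n$-gon? For the $n$-gon the answer is classical. Its diameter has to be of order $n^{3/2}$
by Jarn\'{\i}k~\cite{jar}, its area has to be of order $n^3$ by Andrews~\cite{and}, and
Jarn\'{\i}k's polygon attains both orders. We show that every 3-connected planar graph can be drawn
within the same bounds.

Let $G$ be a 3-connected plane graph, so its outer face is prescribed. A {\sl strictly convex
drawing} of $G$ is a crossing-free straight-line drawing with the same faces, in which the boundary
of every face, the outer one included, is a convex polygon with all angles smaller than $180\dg$.
Such drawings exist by Tutte's theorem~\cite{tut}. The $W\times H$ {\sl grid} is the set
$\{0,\dots,W\}\times\{0,\dots,H\}$. Let $S_n$ be the least $s$ such that every $G$ with $n$
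vertices has a strictly convex drawing on the $s\times s$ grid. Let $A_n$ be the least $A$ such
that every such $G$ has a strictly convex drawing on $\Z^2$ whose outer polygon has area at most
$A$.

When angles of $180\dg$ are tolerated, a grid of side $O(n)$ is enough~\cite{kan,dtv,fel}. For
strictly convex drawings, Chrobak, Goodrich and Tamassia~\cite{cgt} stated the bound $S_n=O(n^3)$,
and Rote~\cite{rot} proved $S_n=O(n^{7/3})$. B\'ar\'any and Rote~\cite{baro} obtained $S_n=O(n^2)$
and $A_n=O(n^4)$. Bekos, Gronemann, Montecchiani and Symvonis~\cite{bgms} found a simpler drawing,
on a $2(n-1)\times(5n^3-4n^2)$ grid, whose area has the same order. To our knowledge these are the
best bounds so far. We close the gap between them and the bounds for one polygon.

\begin{theorem}\label{th:main}
There are absolute constants $c_1,c_2>0$ such that, for all $n\ge4$,
\[
c_1n^{3/2}\le S_n\le c_2n^{3/2}\qquad\mbox{and}\qquad c_1n^3\le A_n\le c_2n^3 .
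\]
\end{theorem}

We use the method by which B\'ar\'any and Enriquez~\cite{baen} extended Jarn\'{\i}k's theorem to
non-symmetric norms. A polygon is specified by its edge vectors. They are taken from the primitive
vectors of a suitable region and sorted by slope, and the main difficulty is to make their sum come
out right. In~\cite{baen} the region is chosen with centre of gravity at the origin, and one long
edge absorbs the remaining error. We cannot afford long edges, so we apply the method to many short
pieces and let each piece correct the error of the previous ones.

Two further ideas come from earlier work. Starting from a Schnyder drawing, pushing its nearly flat
vertices a little, and then adjusting them by means of primitive vectors is the plan
of~\cite{baro}. There every vertex stays within a bounded number of cells of the Schnyder grid. A
global nonlinear lifting of a convex drawing is used in~\cite{bgms}. What is new here is one
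quadratic map that bends all flat chains of a Schnyder drawing in the right direction, together
with a lattice approximation of the resulting parabolas that loses only a constant factor.

\section{Results and notations}

The increasing slope construction \cite[Proposition 2.1]{baen} is needed in the following form. It
asks for no upper bound on the turn between consecutive vectors.

\begin{prop}\label{pr:slope}
Let $z_1,\dots,z_k\in\R^2$, $k\ge3$, be non-zero vectors with sum zero. Suppose they have arguments
$\varphi_1<\dots<\varphi_k<\varphi_1+360\dg$. Then they are, in this order, the edges of a strictly
convex polygon traversed once anticlockwise.
\end{prop}

\begin{pf}
In the sequence $\det(z_1,z_2),\dots,\det(z_1,z_k)$ the positive terms come first, then at most one
zero, then the negative terms. There are at least two terms and their sum is zero. So every
non-empty proper initial sum is positive. Thus all vertices other than the ends of the edge $z_1$
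lie strictly to its left. By cyclic symmetry the same is true of every edge.
\end{pf}

The upper bounds in Theorem~\ref{th:main} are special cases of a result about all rectangular
grids.

\begin{theorem}\label{th:grid}
There is an absolute constant $C$ such that every 3-connected plane graph with $n$ vertices has a
strictly convex drawing on the $W\times H$ grid whenever
\[
\min\{W,H\}\ge Cn\qquad\mbox{and}\qquad WH\ge Cn^3 .
\]
\end{theorem}

Apart from the value of $C$, both conditions are necessary (Section~\ref{sec:lower}). In fact the
polygon is, up to a constant factor, the worst case in every convex region.

\begin{theorem}\label{th:body}
There is an absolute constant $C'$ with the following property. If a convex compact set
$K\subset\R^2$ contains a strictly convex lattice polygon with at least $C'n$ vertices, then every
3-connected plane graph with $n$ vertices has a strictly convex drawing on $K\cap\Z^2$.
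\end{theorem}

Our constants are very large, and we have not tried to reduce them.

Indices $i$ are taken modulo 3, and $x\cdot y$ is the scalar product. Let $u_1,u_2,u_3$ be the unit
vectors with arguments $90\dg,-30\dg,210\dg$. Define
\[
\Pi_i=\{z:z\cdot u_i\le0\},\qquad \Gamma_i=\Pi_{i-1}\cap\Pi_{i+1}.
\]
The cone $\Gamma_i$ consists of the vectors within $30\dg$ of $u_i$. The half-plane $\Pi_i$ is the
union of the three consecutive cones $\Gamma_{i+1},-\Gamma_i,\Gamma_{i-1}$.

The proof of Theorem~\ref{th:grid} has three steps.
\begin{itemize}
\item A parabola can be followed within distance $h$ by a convex lattice chain with edges of
length $O(h)$, if the lattice has determinant about $h^3$ (Section~\ref{sec:chain}).
\item The graph can be placed so that each nearly flat angle of a bounded face opens into one of
the three half-planes $\Pi_i$, and all flat angles of the outer polygon lie on one line of a fourth
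direction (Section~\ref{sec:tilt}).
\item A quadratic map turns the lines of these four directions into parabolas that bend the right
way (Section~\ref{sec:bend}). We then replace the parabolas by lattice chains
(Section~\ref{sec:proof}).
\end{itemize}

\section{Auxiliary lemmas}

The first two lemmas are of a standard kind. Their proofs are given in the appendices. The first
one allows us to check a drawing face by face.

\begin{lemma}\label{le:plane}
Let $G$ be a 3-connected plane graph and let $p$ map its vertices into $\R^2$. Suppose that the
outer cycle and the cycle of each bounded face, taken anticlockwise, are mapped to strictly convex
polygons traversed once anticlockwise. Then $p$ is a strictly convex drawing of $G$.
\end{lemma}

The second one counts primitive vectors in a thin triangle. Up to constants it also follows from
the discrepancy bound for Farey fractions in~\cite{nie}.

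\begin{lemma}\label{le:farey}
Let $Q$ be a positive integer and $I$ an open interval of length $\lambda\ge32/Q$. Then $I$
contains at least $\lambda Q^2/1024$ distinct fractions with denominator at most $Q$.
\end{lemma}

We also need Schnyder woods~\cite{sch}, in the version for 3-connected graphs. The following facts
are due to Felsner~\cite{fel}; see also \cite[Chapter 2]{felb} and~\cite{dtv}. Let $G$ be a
3-connected plane graph with $N$ bounded faces. Let $a_1,a_2,a_3$ be any three vertices of the
outer cycle, in clockwise order. One can put directed {\sl arcs}, labelled $1$, $2$ or $3$, on the
edges of $G$ so that the following holds.

\begin{itemize}
\item[(S1)] Every edge carries one arc, or two opposite arcs with distinct labels. Every edge of
the clockwise outer path from $a_i$ to $a_{i+1}$ carries an arc labelled $i$ towards $a_i$ and an
arc labelled $i+1$ towards $a_{i+1}$.

\item[(S2)] Each vertex $v\ne a_i$ is the tail of exactly one arc labelled $i$, and $a_i$ is the
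tail of none. Call the edge of this arc $e_i(v)$. If $v\notin\{a_1,a_2,a_3\}$, then
$e_1(v),e_2(v),e_3(v)$ are in clockwise order. An edge at $v$ lying strictly between $e_{i+1}(v)$
and $e_{i-1}(v)$ in clockwise order carries only one arc, and this arc has label $i$ and head $v$.

\item[(S3)] The arcs labelled $i$ lead from $v$ to $a_i$ along a path $P_i(v)$. Two of these paths
share only $v$. Let $R_i(v)$ be the set of bounded faces enclosed by $P_{i+1}(v)$, $P_{i-1}(v)$ and
the clockwise outer path from $a_{i+1}$ to $a_{i-1}$. These three sets partition the bounded faces.
If $v\to w$ is an arc labelled $i$, then $R_i(v)\subsetneq R_i(w)$, and $R_j(w)\subseteq R_j(v)$
for $j\ne i$.

\item[(S4)] Put $v_i=|R_i(v)|$. The map
\[
p_0(v)=\frac1N\Bigl(v_2+\frac{v_1}2,\ \frac{\sqrt3}2\,v_1\Bigr)
\]
is a crossing-free straight-line drawing of $G$, with the given embedding, in which every bounded
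face is a convex polygon. Angles of $180\dg$ may occur.
\end{itemize}

The drawing $p_0$ fills the equilateral triangle with vertices $p_0(a_3)=(0,0)$, $p_0(a_2)=(1,0)$
and $p_0(a_1)=(1/2,\sqrt3/2)$. Up to an additive constant, $p_0(v)\cdot u_i$ equals
$\sqrt3\,v_i/(2N)$. So (S3) gives
\begin{equation}\label{eq:wedge}
p_0(w)-p_0(v)\in\Gamma_i\setminus\{0\}\quad\mbox{for every arc $v\to w$ labelled $i$.}
\end{equation}
By Euler's formula, $N\le2n$.

\section{Bounding the grid from below}\label{sec:lower}

The {\sl lattice width} of a convex compact set $K$ with non-empty interior is the minimum, over
$z\in\Z^2\setminus\{0\}$, of the length of the interval $\{z\cdot x:x\in K\}$.

\begin{cl}\label{cl:lower}
A strictly convex lattice $k$-gon has lattice width at least $k/2-1$ and area at least $c_0k^3$,
where $c_0>0$ is absolute.
\end{cl}

\begin{pf}
A line contains at most two vertices, so $z\cdot x$ takes at least $k/2$ distinct integer values on
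the vertices. The bound on the area is the theorem of Andrews~\cite{and}.
\end{pf}

The wheel with $n$ vertices is 3-connected and has a face with $n-1$ vertices. Hence
$S_n^2\ge A_n\ge c_0(n-1)^3$, which gives the lower bounds in Theorem~\ref{th:main}. For the same
reason the wheel needs $\min\{W,H\}\ge(n-3)/2$ and $WH\ge c_0(n-1)^3$ in Theorem~\ref{th:grid}.

\section{Lattice chains along a parabola}\label{sec:chain}

A {\sl break point} of a piecewise linear function is a point of its graph where the slope changes.

\begin{lemma}\label{le:chain}
Let $0<\kappa\le1$ and $0<h\le1/100$. Let $\Lambda=\xi\Z\times\eta\Z$, where
\begin{equation}\label{eq:lattice}
0<\eta\le\xi\le h/4\qquad\mbox{and}\qquad \xi\eta\le(\kappa/4096)^2h^3 .
\end{equation}
For every quadratic polynomial $f$ with $\kappa\le f''\le1$ there is a convex piecewise linear
function $g$, defined on a neighbourhood of $[-1,3]$, such that
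\begin{itemize}
\item $|g-f|\le h$,
\item all break points of $g$ belong to $\Lambda$,
\item every closed subinterval of $[-1,3]$ of length $h$ contains the abscissa of a break point.
\end{itemize}
The same holds for $-1\le f''\le-\kappa$, with $g$ concave.
\end{lemma}

\begin{pf}
The last sentence follows by reflection. Put
\[
\gamma=f'',\qquad Q=\lfloor h/(4\xi)\rfloor,\qquad M=\lfloor h^{-1/2}\rfloor,\qquad L=Mh/2 .
\]
Then $Q\ge h/(8\xi)$, $L\ge h$ and $\sqrt h/4\le L\le\sqrt h/2$. Call a vector
$(\xi q,\eta r)\in\Lambda$ {\sl short} if $1\le q\le Q$. Its first coordinate is at most $h/4$.

We first check that every open interval of length $\gamma L/4$ contains $M$ distinct slopes of
short vectors. The corresponding interval for $r/q$ has length
$\lambda\ge\kappa\sqrt h\,\xi/(16\eta)$. By (\ref{eq:lattice}),
$\eta\le\sqrt{\xi\eta}\le\kappa h^{3/2}/4096$. Therefore
\[
\lambda Q\ge\frac{\kappa h^{3/2}}{128\,\eta}\ge32,\qquad
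\frac{\lambda Q^2}{1024}\ge\frac{\kappa h^{5/2}}{2^{20}\,\xi\eta}
\ge\frac{16}{\kappa\sqrt h}\ge M,
\]
and Lemma~\ref{le:farey} applies.

We build the graph of $g$ from left to right, in rounds of $M$ edges. A round starts at a point
$(x_0,y_0)\in\Lambda$ with $|y_0-f(x_0)|\le h/2$. For the first round take any such point with
$x_0<-1$. Define
\[
J=\begin{cases}
\bigl(f'(x_0),\ f'(x_0)+\frac14\gamma L\bigr)&\mbox{if } y_0\ge f(x_0),\\[1mm]
\bigl(f'(x_0)+\frac34\gamma L,\ f'(x_0)+\gamma L\bigr)&\mbox{if } y_0<f(x_0).
\end{cases}
\]
Choose $M$ short vectors with distinct slopes in $J$, and sort them by increasing slope. The $j$th
edge of the round is the least positive multiple of the $j$th vector that brings the abscissa to
$x_0+jh/2$ or beyond. By induction, the abscissa $x_j$ reached satisfies
\[
x_0+jh/2\le x_j<x_0+jh/2+h/4 .
\]
So each edge has horizontal length less than $h$, and $L'=x_M-x_0$ lies in $[L,5L/4]$.

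Consider the error $g-f$ on $[x_0,x_M]$. The slopes of both $g$ and $f$ lie between $f'(x_0)$ and
$f'(x_0)+\gamma L'$. Hence the error stays within $\gamma L'^2\le25h/64<h/2$ of its initial value,
and $|g-f|\le h$ throughout the round. The mean slope of $f$ on $[x_0,x_M]$ is
$f'(x_0)+\gamma L'/2$. This is larger than every slope in the first choice of $J$, and smaller than
every slope in the second. So a non-negative error has decreased at the end of the round, and a
negative one has increased. In both cases $|g(x_M)-f(x_M)|\le h/2$, and the next round can start at
$(x_M,g(x_M))$.

The slopes of the next round exceed $f'(x_M)\ge f'(x_0)+\gamma L$. Thus the slopes increase
strictly along the whole chain, and every point where two edges meet is a break point. We stop when
the abscissa exceeds 3.
\end{pf}

\section{Tilting the outer face}\label{sec:tilt}

From now on $G$ is a 3-connected plane graph with $n$ vertices. Choose $a_3,a_1,a_2$ {\sl
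consecutive} on the outer cycle, and fix arcs as in (S1)--(S4). Removing $a_1$ from the outer cycle
leaves a path $a_3=b_0,b_1,\dots,b_m=a_2$, which we call the {\sl base}. Its arcs $b_{j-1}\to b_j$
have label 2, and its arcs $b_j\to b_{j-1}$ have label 3. We have $p_0(b_j)=(s_j/N,0)$ with
integers $0=s_0<s_1<\dots<s_m=N$.

The base is horizontal in $p_0$. We will have to bend horizontal lines in the way that suits the
bounded faces, and this is the wrong way for the outer face. So we first give the base another
direction. Let $b_{t(v)}$ be the first base vertex on $P_2(v)$, and define
\[
p_1(v)=p_0(v)+\frac{s_{t(v)}}N\,d,\qquad\mbox{where } d=(1/2,\sqrt3/2).
\]
The points $p_1(v)$ lie in $[0,2]^2$. They belong to the triangular lattice generated by $(1/N,0)$
and $d/N$. Hence distinct ones are at distance at least $1/N$, and
\begin{equation}\label{eq:rows}
p_1(v)\cdot u_i\in\frac{\sqrt3}{2N}\,\Z\qquad(i=1,2,3).
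\end{equation}
Since $t(b_j)=j$ and $t(a_1)=m$,
\[
p_1(b_j)=\frac{s_j}N\Bigl(\frac32,\frac{\sqrt3}2\Bigr),\qquad p_1(a_1)=(1,\sqrt3).
\]
So the base lies on the line $\ell_0$ with equation $y=x/\sqrt3$. The anticlockwise edges of the
outer cycle have arguments
\begin{equation}\label{eq:outer}
30\dg,\dots,30\dg,\ 120\dg,\ 240\dg .
\end{equation}

\begin{cl}\label{cl:wedge}
Let $v\to w$ be an arc labelled $i$, other than the arcs $b_{j-1}\to b_j$. Then
$p_1(w)-p_1(v)\in\Gamma_i\setminus\{0\}$.
\end{cl}

\begin{pf}
If $i=2$, then $v$ is not on the base. So $t(v)=t(w)$, and (\ref{eq:wedge}) applies.

Let $F_j$ be the bounded face at the edge $b_{j-1}b_j$. This edge separates $F_j$ from the outer
face. So, for any vertex $v$, we have $F_j\in R_3(v)$ exactly when the edge lies on the closed walk
formed by $P_1(v)$, $P_2(v)$ and $a_1a_2$. A base edge has no arc labelled 1, and $P_2(v)$ follows
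the base once it has reached it. Hence
\[
F_j\in R_3(v)\quad\mbox{if and only if}\quad j>t(v).
\]
By (S3), $t(w)\ge t(v)$ if $i=1$, and $t(w)\le t(v)$ if $i=3$. As $d\in\Gamma_1$ and
$-d\in\Gamma_3$, in both cases a vector of $\Gamma_i$ is added to the vector in (\ref{eq:wedge}).
\end{pf}

Every edge $e$ carries an arc to which the claim applies. So its direction in $p_1$ is obtained
from its direction in $p_0$ by a rotation through an angle $\rho_1(e)\in[-60\dg,60\dg]$.

A {\sl corner} is a vertex $v$ together with a bounded face containing it. Let $e,e'$ be the edges
of the face that enter and leave $v$ in anticlockwise order. Let $\theta_0\in(0\dg,180\dg]$ be the
angle of the corner in $p_0$, and define the real number
\[
\theta_1=\theta_0+\rho_1(e)-\rho_1(e').
\]
We will only use these numbers, so we need not know that $p_1$ is free of crossings.

Say that a vertex $v$ has {\sl type} $i$ if it is not on the base and, in $p_1$, both $e_{i+1}(v)$
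and $e_{i-1}(v)$ make an angle less than $10\dg$ with the line $u_i^\perp$. A vertex has at most
one type, since no edge is within $10\dg$ of two of the lines $u_i^\perp$.

\begin{lemma}\label{le:corner}
If a corner at $v$ has $\theta_1>170\dg$, then $v$ has a type $i$, and the edges of the corner are
$e_{i+1}(v)$ and $e_{i-1}(v)$. Directed away from $v$, they lie in $\Pi_i$ in the placement $p_1$,
and $\theta_1$ is the angle between them inside $\Pi_i$.
\end{lemma}

\begin{pf}
Direct all edges at $v$ away from $v$. For some $i$ the corner lies in the clockwise sector from
$e_{i+1}(v)$ to $e_{i-1}(v)$; if $v=a_j$, then $i=j$. By (\ref{eq:wedge}), in $p_0$ this sector is
contained in $\Pi_i$. If $v$ is on the base, then $i\ne1$, because there the sector with $i=1$
belongs to the outer face or is not defined.

In $p_1$, the edges strictly inside the sector lie in $-\Gamma_i$, by (S2) and
Claim~\ref{cl:wedge}. The edges $e_{i\pm1}(v)$ lie in $\Gamma_{i\pm1}$, with one exception: if $v$
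is on the base and $i=3$, then $e_2(v)$ has direction $-u_3$. So in both placements $e$ and $e'$
lie in $\Pi_i$. It follows that $\theta_1$ is the difference of their arguments in $p_1$, measured
inside $\Pi_i$.

Since $\theta_1>170\dg$, both edges are within $10\dg$ of the boundary line $u_i^\perp$. Thus
neither lies in $-\Gamma_i$, and they are $e_{i+1}(v)$ and $e_{i-1}(v)$. If $v$ were on the base,
one of them would be a base edge. But $\ell_0$ makes an angle of at least $30\dg$ with each line
$u_i^\perp$.
\end{pf}

\section{Bending the plane}\label{sec:bend}

Let $0<\kappa\le10^{-4}$ and $S=[-1,3]^2$. Define
\[
\Phi(x,y)=\Bigl(x,\ y+\kappa\bigl(3y^2-\tfrac12x^2\bigr)\Bigr).
\]
The added term has gradient of length at most $19\kappa$ on $S$. So
\begin{equation}\label{eq:lip}
|\Phi(z)-\Phi(z')-(z-z')|\le0.002\,|z-z'|\qquad(z,z'\in S).
\end{equation}

\begin{cl}\label{cl:bend}
Let $y=\ell(x)$ be a line that meets $S$ and has slope $\sigma$, $|\sigma|\le\sqrt3$. Its image
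under $\Phi$ is the graph of a polynomial $f_\ell$ with $f_\ell''=\kappa(6\sigma^2-1)$, and
$|f_\ell'|\le2$ on $[-1,3]$. If $(x,y)\in S$ and $\Phi(x,y)=(x,\tilde y)$, then
\[
\tilde y-f_\ell(x)=\mu\,(y-\ell(x))\qquad\mbox{for some }\mu\ge0.99 .
\]
\end{cl}

\begin{pf}
We have $f_\ell(x)=\ell(x)+\kappa(3\ell(x)^2-x^2/2)$, and we can take
$\mu=1+3\kappa(y+\ell(x))$. The estimates follow from $|\ell(x)|\le3+4\sqrt3<10$ on $[-1,3]$.
\end{pf}

Four directions matter to us:
\[
\begin{array}{c|cccc}
\mbox{direction of }\ell&u_1^\perp&u_2^\perp&u_3^\perp&\ell_0\\ \hline
\sigma&0&\sqrt3&-\sqrt3&1/\sqrt3\\
f_\ell''&-\kappa&17\kappa&17\kappa&\kappa
\end{array}
\]
Call the {\sl inner side} of the graph of a function the closed region above it if the function is
convex, and below it if the function is concave. The half-plane $\Pi_1$ lies below its boundary,
while $\Pi_2$ and $\Pi_3$ lie above theirs. So the table and Claim~\ref{cl:bend} show the
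following. If $\ell$ is parallel to $u_i^\perp$, then $\Phi$ maps $(\ell+\Pi_i)\cap S$ into the
inner side of the parabola $f_\ell$.

\section{Proof of Theorem~\ref{th:grid}}\label{sec:proof}

After a rotation by $90\dg$ we may assume $W\le H$. Set
\[
\kappa=10^{-4},\qquad\delta=\frac{10^{-3}}N,\qquad h=\frac{\delta}{100},\qquad
\Lambda=\frac4W\Z\times\frac4H\Z .
\]
As $N\le2n$, condition (\ref{eq:lattice}) holds when $C$ is large enough. It suffices to find a
strictly convex drawing $p$ of $G$ on $\Lambda\cap S$, since stretching the axes takes this set
into a translate of the $W\times H$ grid.

\medskip
{\bf Step 1.} We define $p$. Put $r(v)=p_1(v)+\delta u_i$ if $v$ has type $i$, and $r(v)=p_1(v)$ if
$v$ has no type. To a vertex of type $i$ attach the line through $r(v)$ parallel to $u_i^\perp$. To
every base vertex attach $\ell_0$. For each line $\ell$ that occurs, fix one function $g_\ell$
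given by Lemma~\ref{le:chain} for $f_\ell$.

If the line $\ell$ is attached to $v$, let $p(v)$ be a break point of $g_\ell$ whose abscissa is
within $h$ of that of $r(v)$. If no line is attached to $v$, let $p(v)$ be a point of $\Lambda$
nearest to $\Phi(r(v))$. Since $|f_\ell'|\le2$ and $|g_\ell-f_\ell|\le h$, in both cases
\begin{equation}\label{eq:near}
|p(v)-\Phi(r(v))|\le4h .
\end{equation}
In particular $p(v)$ lies in the interior of $S$.

Let $e=vw$ be an edge and $z=p_1(w)-p_1(v)$, so that $|z|\ge1/N$. By (\ref{eq:lip}) and
(\ref{eq:near}),
\[
|p(w)-p(v)-z|\le8h+2\delta+0.002\,(|z|+2\delta)<0.005\,|z| .
\]
Thus $p(v)\ne p(w)$, and in passing from $p_1$ to $p$ the edge turns through an angle $\rho_2(e)$
with $|\rho_2(e)|<1\dg$.

\medskip
{\bf Step 2.} We show that at every corner the number
\[
\theta=\theta_1+\rho_2(e)-\rho_2(e')
\]
is less than $180\dg$. This is clear if $\theta_1\le170\dg$. Otherwise Lemma~\ref{le:corner}
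applies. Let $i$ be the type of the vertex $v$ of the corner, and let $\ell$ be the line attached
to $v$. Let $w$ be the other end of $e$ or of $e'$. Then $p_1(w)\cdot u_i\le p_1(v)\cdot u_i$. We
claim that $p(w)$ is on the inner side of $g_\ell$.

If $w$ has type $i$ and $p_1(w)\cdot u_i=p_1(v)\cdot u_i$, then $\ell$ is attached to $w$ as well,
and $p(w)$ is on the graph of $g_\ell$. In all other cases
\[
r(w)\cdot u_i\le r(v)\cdot u_i-\delta .
\]
This follows from (\ref{eq:rows}) if $w$ has type $i$. If it does not, it follows from
$r(w)\cdot u_i\le p_1(w)\cdot u_i$, which holds because $u_j\cdot u_i<0$ for $j\ne i$. So $r(w)$
lies in $\ell+\Pi_i$, at vertical distance at least $\delta=100h$ from $\ell$. By
Claim~\ref{cl:bend}, $\Phi(r(w))$ is on the inner side of $f_\ell$, at vertical distance at least
$99h$. By (\ref{eq:near}) and $|f_\ell'|\le2$, the same is true of $p(w)$ with $87h$ in place of
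$99h$. As $|g_\ell-f_\ell|\le h$, the claim follows.

In the placement $p$, the two edges leave $p(v)$ within $11\dg$ of the two opposite directions of
$\ell$, and $\theta$ is the size of the sector between them that contains $-u_i$. The line $\ell$
makes an angle of at least $30\dg$ with the vertical. Hence this sector also contains the vertical
ray pointing from $p(v)$ into the inner side of $g_\ell$. Since $p(v)$ is a break point, some line
meets the inner side only at $p(v)$. Both edges and the vertical ray go into the same open
half-plane of this line. Therefore $\theta<180\dg$.

\medskip
{\bf Step 3.} Consider a bounded face with edges $e^1,\dots,e^k$ in anticlockwise order. It is
convex in $p_0$. So its edges have arguments $\psi_1\le\dots\le\psi_k\le\psi_1+360\dg$ whose
successive differences are the numbers $180\dg-\theta_0$ of its corners. In $p$ the edges have
arguments
\[
\varphi_j=\psi_j+\rho_1(e^j)+\rho_2(e^j).
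\]
The successive differences of $\varphi_1,\dots,\varphi_k,\varphi_1+360\dg$ are the numbers
$180\dg-\theta$, which are positive by Step 2. By Proposition~\ref{pr:slope} the face is mapped to
a strictly convex polygon, traversed once anticlockwise.

The edges of the outer cycle have arguments within $1\dg$ of those in (\ref{eq:outer}). In
particular $p(b_0),\dots,p(b_m)$ have increasing abscissae. They are break points of the convex
function $g_{\ell_0}$, so the slopes of the base edges increase strictly. Thus
Proposition~\ref{pr:slope} applies to the outer cycle too.

Now Lemma~\ref{le:plane} shows that $p$ is a strictly convex drawing of $G$. \hfill$\Box$

\medskip
The choice $W=H=\lceil Cn^{3/2}\rceil$, with $C\ge1$, gives the upper bounds in
Theorem~\ref{th:main}.

\section{Proof of Theorem~\ref{th:body}}

Let $K$ contain a strictly convex lattice $k$-gon with $k\ge C'n$. By Claim~\ref{cl:lower}, its
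lattice width $\omega$ and its area $A$ satisfy $\omega\ge k/4$ and $A\ge c_0k^3$. Maps in
$\mathrm{SL}_2(\Z)$ do not affect the statement. So we may assume that the projection of $K$ to the
$x$-axis has length $\omega$. Let $T$ be a segment joining a leftmost and a rightmost point of $K$.
After an integer shear, the slope of $T$ is at most $1/2$ in absolute value.

Let $T'$ be a longest vertical chord of $K$, and let $\lambda$ be its length. Then
$\lambda\ge A/\omega$. Every vertical chord meets $T$, so the projection of $K$ to the $y$-axis has
length at most $\omega/2+2\lambda$. This length is at least $\omega$, whence $\lambda\ge\omega/4$.

The parallelogram $(T+T')/2$ lies in $K$. Its horizontal extent is $\omega/2$ and its vertical
sides have length $\lambda/2$. Over a horizontal distance $\omega/8$ its other sides rise or fall
by at most $\omega/16\le\lambda/4$. So it contains an axis-parallel rectangle of size
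$(\omega/8)\times(\lambda/4)$. For $C'$ large, this rectangle contains an integer translate of a
$W\times H$ grid with $W\ge\omega/16$ and $H\ge\lambda/8$. Then
\[
\min\{W,H\}\ge k/128,\qquad WH\ge c_0k^3/128,
\]
and Theorem~\ref{th:grid} applies if $C'$ is large enough. \hfill$\Box$

\section{An example}

On the narrowest grids no rounding is needed, and the drawing is given by a formula. Put
\[
Y(v)=v_1+s_{t(v)},\qquad X(v)=2v_2+Y(v).
\]
These are integers with $0\le X\le3N$ and $0\le Y\le2N$.

\begin{prop}
The map
\[
v\mapsto\bigl(X(v),\ 10^5N\,Y(v)+18\,Y(v)^2-X(v)^2\bigr)
\]
is a strictly convex drawing of $G$ on a grid of size $O(n)\times O(n^2)$.
\end{prop}

\begin{pf}
We have $p_1=(X,\sqrt3\,Y)/(2N)$. Take $\kappa=4\sqrt3\cdot10^{-5}$. The map above is
$p=\Phi\circ p_1$ with the axes stretched by $2N$ and $8N^2/\kappa$. By (\ref{eq:lip}), every edge
turns through less than $1\dg$ from $p_1$ to $p$. Repeat Steps 2 and 3 of Section~\ref{sec:proof}
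with $r=p_1$ and with $f_\ell$ in place of $g_\ell$. The neighbours $p(w)$ are on the inner side of
$f_\ell$ by the last sentence of Section~\ref{sec:bend}. The tangent at $p(v)$ meets the inner side
in no other point, and the base lies on the strictly convex parabola $f_{\ell_0}$.
\end{pf}

\section{Appendix 1}

{\bf Proof} of Lemma~\ref{le:plane}. Let $D$ be the closed disc bounded by the outer cycle of $G$,
and let $P$ be the image polygon of that cycle. Extend $p$ to a continuous map $D\to\R^2$ that
takes each closed bounded face homeomorphically onto its polygon.

The cycles of the bounded faces add up to the outer cycle. Comparing winding numbers, we see that a
point on none of the image edges lies in exactly one face polygon if it is in $P$, and in none
otherwise. In particular $p(D)=P$.

The map $p$ is open on the interior of $D$. This is clear inside a face. At an inner edge the two
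polygons lie on opposite sides of the edge. Around an inner vertex the polygons follow one another
anticlockwise and close up, so they cover a neighbourhood of its image.

Consequently an interior point of $D$ is mapped to an interior point of $P$. Suppose two interior
points had the same image. Then the images of two disjoint neighbourhoods of them would share an
open set, and some point on none of the edges would lie in two face polygons. This is impossible.
Finally, $p$ maps the boundary of $D$ injectively to the boundary of $P$. So $p$ is injective on
$D$, and the lemma follows. \hfill$\Box$

\section{Appendix 2}

{\bf Proof} of Lemma~\ref{le:farey}. Around each reduced fraction $r/q\in I$ with $1\le q\le Q$
take the closed interval of radius $1/(qQ)$. By Dirichlet's approximation theorem and
$\lambda Q\ge32$, these intervals cover the middle half of $I$, which has length $\lambda/2$.

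Distinct fractions with $2^j\le q<2^{j+1}$ are more than $4^{-j-1}$ apart. So at most
$4^{j+1}\lambda+1$ of them lie in $I$, and their intervals have total length at most
\[
(4^{j+1}\lambda+1)\,\frac2{2^jQ}=\frac{8\cdot2^j\lambda}Q+\frac{2^{1-j}}Q .
\]
Sum this over all $j\ge0$ with $2^j\le Q/128$. The fractions with $q\le Q/128$ thus account for a
length of at most $\lambda/8+4/Q\le\lambda/4$. The other intervals cover a length of at least
$\lambda/4$, and each is shorter than $256/Q^2$. Hence there are at least $\lambda Q^2/1024$ of
them. \hfill$\Box$

\end{document}
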